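\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}

\begin{document}

\title{Queues as Flocks: the Average Rank Error of the MultiQueue\\ under Arbitrary Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MultiQueue is a relaxed priority queue built from $n$ ordinary ones. A new key goes to a random queue, and a deletion removes the smallest key found in $d\geq 2$ distinct random queues. Its accuracy has been understood only when newly inserted keys are larger than those already deleted. We prove that for every sequence of insertions and deletions fixed in advance, the expected rank error, averaged over the deletions, is at most $(n-d)/(d-1)$. This is optimal up to a factor $d/(d-1)$, and up to a factor $6/5+o(1)$ when $d=2$. We also bound the average delay, and treat sampling with replacement and sticky choices. The proof uses a balance of crossings at a fixed level, similar to one in the study of flocks of jumping particles.
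\end{abstract}

\section{Introduction}

Randomized data structures are a rich source of interacting particle systems, with the added difficulty that the user decides how the system is driven. This paper is about the \emph{MultiQueue} of Rihani, Sanders and Dementiev \cite{RSD}. It stores real numbers, called keys, in $n$ separate priority queues. An insertion puts its key into a random queue. A deletion inspects a few random queues, usually two, and removes the smallest key that it finds there. This need not be the smallest key overall, and the number of smaller keys left behind is the \emph{rank error} of the deletion. Dually, the \emph{delay} of a key is the number of deletions that pass it over. A queue that holds small keys wins most comparisons, so the deletions pull the queues together, while the random choices drive them apart.

The point of the construction is that many processors can use it at once. It serves as a scheduler in parallel shortest path and branch-and-bound computations; see Williams, Sanders and Dementiev \cite{WSD}, Postnikova, Koval, Nadiradze and Alistarh \cite{PKNA}, and Williams and Sanders \cite{WS}. Distributing keys over random queues goes back to Karp and Zhang \cite{KZ}, and the effect of a second choice is familiar from the work of Azar, Broder, Karlin and Upfal \cite{ABKU}. If every stored key were in an independent uniform queue, then with $d$ inspected queues the mean rank error would be $(n-d)/d$. This is the estimate used in \cite{RSD,WSD,WS}, but its hypothesis breaks down as soon as keys are deleted.

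The rigorous results concern the process in which no key smaller than an already deleted one is inserted, essentially a run of deletions from queues filled beforehand. For this process Alistarh, Kopinsky, Li and Nadiradze \cite{AKLN} proved that the expected rank error is $O(n)$, using the potential of Peres, Talwar and Wieder \cite{PTW}. Variants are treated by Alistarh, Brown, Kopinsky, Li and Nadiradze \cite{ABKLN} and in \cite{PKNA}. The work closest to ours is that of Walzer and Williams \cite{WW}, who found the limiting law of the rank error. For two independent samples its mean is $\frac56 n-1+\frac1{6n}$. They conjecture that interleaved insertions cannot make the expected rank error any larger, and Williams and Sanders \cite{WS} state the analysis for general sequences of operations as an open problem. We know of no earlier bound of order $n$ for such sequences, even on average.

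Our approach has a parallel in the flocking model of Bal\'azs, R\'acz and T\'oth \cite{BRT}, where particles jump forward at rates that depend on their position relative to the center of mass. For exponential jump lengths they find the traveling wave by balancing the traffic across a fixed level. This works because a jump that has reached the level has forgotten how it got there. In the absence of insertions the minima of the $n$ queues form a flock of a similar kind. Insertions throw particles backwards, and in general no wave remains. We show that a similar balance across a level survives, and that it solves the problem for the average over a run. The paper covers the following points.
\begin{itemize}
\item If each deletion inspects $d\geq2$ distinct queues, then the expected average rank error is at most $(n-d)/(d-1)$, and so is the expected average delay. This holds for every $n$, every length of the run, every interleaving and every choice of keys.
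\item If two queues are sampled independently, they may coincide. The expected average rank error is then at most $(1+o(1))n$ as long as $o(n^3)$ keys are stored, however long the run is. An example with two queues shows that for this rule some condition is needed.
\item In practice a processor keeps its queues for $b$ consecutive operations, which is called stickiness \cite{WSD,WS}. With two distinct choices and at most $n$ processors, the expected rank error is then $O(bn)$ per operation.
\end{itemize}
All our upper bounds are for sums over a run, and we make no claim about a single prescribed deletion. Operations are executed one at a time, and the sequence of operations does not depend on the random choices of the data structure.

The first point is the main one. Its proof needs neither a stationary law nor a limit in $n$. The balance at the level of a given key expresses the delay of that key through the future traffic of one queue relative to the average queue. A monotone coupling bounds this excess by the rank error committed when the key is finally removed. Since the total delay equals the total rank error, summing over the keys gives an inequality with the same quantity on both sides, with coefficient $d$ on the left and $1$ on the right.

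Section \ref{sec:model} defines the model, and Section \ref{sec:results} states the results and some open questions. The example with two queues is in Section \ref{sec:two}. Section \ref{sec:mf} explains informally the connection with traveling waves. The main theorem and its corollaries are proved in Section \ref{sec:balance}, and stickiness is treated in Section \ref{sec:sticky}.

\section{The model}\label{sec:model}

There are $n\geq2$ queues, labeled by $[n]=\{1,\dots,n\}$ and initially empty. A \emph{program} is a deterministic sequence of operations, executed at times $1,\dots,T$. Each operation is either the insertion of a specified key or a deletion. All keys are distinct; ties can be broken in advance. We write $\cD$ for the set of deletion times, and assume that $D=|\cD|\geq1$.

Operation $t$ comes with a random nonempty set $A_t\subseteq[n]$, its \emph{choice}. For an insertion, $A_t$ consists of one queue, which receives the key. A deletion removes the smallest key held by the queues in $A_t$. If these are all empty, it \emph{fails} and changes nothing. The random set of deletions that do not fail is denoted by $\cD^*$. Except in Theorem \ref{thm:sticky} and its proof, we make two assumptions.

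\medskip
\textbf{Assumption 1.} The sets $A_1,\dots,A_T$ are independent.

\textbf{Assumption 2.} The law of each $A_t$ is invariant under permutations of $[n]$.

\medskip
In particular, each key goes to a uniform queue. There are two basic rules for deletions. With \emph{$d$ distinct samples}, $A_t$ is a uniform $d$-element subset of $[n]$. With \emph{two independent samples}, $A_t=\{i,j\}$ for independent uniform $i$ and $j$. Random programs that are independent of the choices are covered by conditioning.

We say that deletion $t$ \emph{delays} the key $x$ if $x$ is present just before $t$, and $t$ either removes a larger key or fails. The \emph{rank error} $R_t$ is the number of keys delayed by $t$. Thus a failed deletion is charged for all keys present, as in \cite{WS}. The \emph{delay} $\Delta_x$ is the number of deletions that delay $x$. Counting pairs in two ways gives
\begin{equation}\label{eq:double}
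\sum_{t\in\cD}R_t=\sum_x\Delta_x .
\end{equation}
The quantity we study is the expected average rank error
\[
\overline R:=\frac1D\sum_{t\in\cD}\E R_t .
\]

\section{Results}\label{sec:results}

Our main theorem applies to every symmetric sampling rule.

\begin{theorem}\label{thm:main}
Under Assumptions 1 and 2, every program satisfies
\begin{equation}\label{eq:main}
\E\sum_{t\in\cD}\left(|A_t|-1\right)R_t\;\leq\;\E\sum_{t\in\cD^*}\left(n-|A_t|\right).
\end{equation}
\end{theorem}

For distinct samples this determines the worst case up to a small factor.

\begin{corollary}\label{cor:distinct}
Suppose that deletions use $d$ distinct samples, where $2\leq d\leq n$.
\begin{enumerate}
\item[(i)] Every program satisfies
\[
\overline R\leq\frac{n-d}{d-1}.
\]
\item[(ii)] If $x_1<x_2<\dots<x_m$ are the keys of the program, then for every $j\leq m$,
\[
\frac1j\sum_{i=1}^j\E\Delta_{x_i}\leq\frac{n-d}{d-1}.
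\]
\item[(iii)] The supremum of $\overline R$ over all programs is at least $(n-d)/d$. For $d=2$ it lies between $\left(\frac56-\frac1{2n}\right)(n-2)$ and $n-2$.
\end{enumerate}
\end{corollary}

The lower bounds in (iii) follow from \cite{RSD,WW}, and the one for $d=2$ is the long-run value for deletions alone. So for two distinct samples, insertions can raise the average above that value by a factor of at most $6/5+o(1)$. This is the conjecture of Walzer and Williams, on average and up to that factor. Part (ii) says that the bound also holds for the most urgent keys taken by themselves.

A deletion that inspects a single queue has weight zero on the left of \eqref{eq:main}. With two independent samples, a deletion is of this kind with probability $1/n$, and such deletions must be estimated separately.

\begin{corollary}\label{cor:indep}
Suppose that deletions use two independent samples. Let $S$ be the expected number of keys present just before a deletion, averaged over $\cD$. Then
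\[
\frac1D\,\E\sum_{t\in\cD}R_t\,\ind{|A_t|=2}\leq n
\qquad\text{and}\qquad
\overline R\leq n+\sqrt{\frac Sn}+\frac S{n^2}.
\]
\end{corollary}

The terms involving $S$ cannot simply be dropped.

\begin{proposition}\label{prop:two}
Let $n=2$, and let deletions use two independent samples. Consider the program that inserts the keys $-1,-2,\dots,-m$ in this order, with one deletion after each insertion. Then $\overline R\geq\frac18\log m-1$.
\end{proposition}

For deletions alone the corresponding long-run value is $3/4$. Hence for independent samples the conjecture does not hold in full generality, even on average.

Our last result allows dependent choices. Partition the times $1,\dots,T$ deterministically into \emph{sessions}. A session is \emph{open} at $t$ if it contains both a time $\leq t$ and a time $>t$. The example to keep in mind has $p$ processors, whose operations are interleaved in a fixed way. Each processor draws $d$ distinct queues and uses them for its next $b$ operations, sending each insertion to a random one of them, and then draws again.

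\begin{theorem}\label{thm:sticky}
Suppose that each session has at most $b$ operations, and that at most $p$ sessions are open at any time. Suppose that the families $(A_t)_{t\in B}$ of the different sessions $B$ are independent, and that the joint law of each family is invariant under permutations of $[n]$. If $|A_t|=d\geq2$ for all $t\in\cD$, then
\[
(d-1)\,\E\sum_{t\in\cD}R_t\leq(n-d)D+(b-1)\bigl(nT+d(d+1)pD\bigr).
\]
\end{theorem}

For $d=2$ and $p\leq n$ the right side is at most $7bnT$. For $b=1$ we recover Corollary \ref{cor:distinct}(i).

\subsection{Open questions}

\begin{itemize}
\item For two distinct samples and large $n$, where in $[5/6,1]$ does the worst-case value of $\overline R/n$ lie?
\item For two independent samples, is $n^3$ the true order of the largest $S$ that guarantees $\overline R=O(n)$?
\item In shortest path computations the inserted keys depend on the keys returned. For which classes of such adaptive programs does a bound of order $n$ hold on average?
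\item What happens if the inspected pair must be an edge of a given graph? Our proof uses the invariance under every transposition of two queues.
\end{itemize}

\section{Two-queue system}\label{sec:two}

We begin with the smallest case, where the role of the weight $|A_t|-1$ can be seen directly. The program of Proposition \ref{prop:two} always offers a fresh minimum. A deletion that compares the two queues takes this minimum, and so it never corrects an imbalance among the older keys.

\begin{proof}[Proof of Proposition \ref{prop:two}]
A round consists of an insertion and the following deletion. Call it \emph{active} if the deletion inspects only the queue that did not receive the new key. This has probability $1/4$. In any other round the new key is removed at once, with rank error $0$. Define a walk on $\mathbb Z$ that makes one step per active round, to the right if the new key went to queue 1 and to the left otherwise. It is a simple random walk, independent of the set of active rounds.

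We claim that between rounds the stored keys correspond bijectively to the edges of $\mathbb Z$ traversed so far. Each edge carries the key inserted at its latest traversal. Queue 1 holds the edges to the left of the walker, and queue 2 holds those to the right. To check this by induction, consider a step from $v$ to $v+1$. If some edge to the right of $v$ has been traversed, then $\{v,v+1\}$ is the most recently traversed of them. Its key is therefore the smallest in queue 2, and is removed. Otherwise queue 2 is empty and the deletion fails. In both cases the new key, which is in queue 1, is assigned to $\{v,v+1\}$, and this edge now lies to the left. A step to the left is symmetric.

It follows that the rank error at step $j$ is $1+G_j$, where $G_j$ is the number of distinct edges traversed since the previous traversal of the current edge, or since the start if there was none. Suppose that step $j$ goes from $v$ to $v+1$, and read the first $j-1$ steps backwards from $v$. Then $G_j\geq r$ exactly when the reversed walk reaches $v-r$ before $v+1$, and does so within $j-1$ steps. Without the time limit this has probability $1/(r+1)$, and the mean time needed to hit one of the two points is $r$. By Markov's inequality, $\p(G_j\geq r)\geq 1/(r+1)-r/j$. Hence
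\[
\E(1+G_j)\geq\sum_{r=0}^{\lfloor\sqrt j\rfloor}\left(\frac1{r+1}-\frac rj\right)\geq\frac12\log j-1 .
\]
The number $J$ of active rounds has mean $m/4$. Using $\log J!\geq J\log J-J$ and Jensen's inequality, we get
\[
m\overline R\geq\E\left(\frac12J\log J-\frac32J\right)\geq\frac m8\left(\log\frac m4-3\right)\geq m\left(\frac18\log m-1\right).\qedhere
\]
\end{proof}

\section{Mean field}\label{sec:mf}

This section is heuristic, and nothing in it is used later. Its purpose is to compare the proof with a traveling wave calculation.

Consider deletions only, with two samples and large $n$, and let $n$ deletions take one unit of time. As in \cite{AKLN}, we may let the keys of each queue form a Poisson process of rate one. The minimum of a queue is then a particle that jumps forward by exponential lengths of mean one, and the center of mass moves at speed one. In the moving frame, let $F(y)$ be the fraction of particles ahead of $y$, and let $\rho=-F'$. A particle at $y$ jumps at rate $w(y)=2F(y)$, so those behind jump faster.

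The step that solves the wave equation in \cite[Theorem 3.1]{BRT} is the balance
\begin{equation}\label{eq:flux}
\int_{-\infty}^y w(v)\rho(v)e^{-(y-v)}\,dv=\rho(y).
\end{equation}
The left side counts the jumps across $y$, and the right side counts the particles that the moving frame carries back. Differentiating gives $\rho'=(w-1)\rho$, which for our $w$ leads to $\rho=F(1-F)$. The stored keys have density $(1-F)+\rho=1-F^2$ per queue, and a deletion passes over $y$ with probability $F(y)^2$. The rank error per queue is therefore
\[
\int_{-\infty}^\infty F^2\left(1-F^2\right)dy=\int_0^1F(1+F)\,dF=\frac56,
\]
in agreement with the exact result of \cite{WW}.

A second proof in \cite{BRT}, credited there to I.~P.~T\'oth, unfolds each jump into a ride that ends at each level independently of its past. The transitional states of \cite{WW} play a similar role. This picture makes sense for any program: a deletion travels upward through the keys, and stops at the first one that lies in an inspected queue. The queue of a key $x$ is independent of everything that happens below $x$. Consequently it takes part, in expectation, in as many crossings of the level $x$ as the average queue. This is our substitute for \eqref{eq:flux}. In the wave, stationarity closes the equation. For a general program we close it with an inequality: a queue with no keys below $x$ can expect only as many excess crossings as it is ahead of the center of mass, measured in keys below $x$.

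\section{Balance across a level}\label{sec:balance}

We now prove Theorem \ref{thm:main}. Section \ref{ch:prelim} collects two deterministic facts. Section \ref{ch:steps} states the two intermediate steps and derives the theorem from them. The steps are proved in Sections \ref{ch:count} and \ref{ch:compare}, and the corollaries in Section \ref{ch:cor}.

\subsection{Preliminaries}\label{ch:prelim}

In this subsection all choices are fixed. When an operation is omitted from a program, the other operations keep their times and choices.

\subsubsection{Truncation}

The program \emph{truncated at} $x$ is obtained by omitting all insertions of keys $\geq x$. A deletion removes a key smaller than $x$ exactly when an inspected queue holds one, and it then removes the smallest such key. By induction on time, the keys smaller than $x$ evolve in the same way in the original and in the truncated program.

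We say that a deletion \emph{crosses} $x$ if it fails in the program truncated at $x$. Equivalently, none of the queues it inspects holds a key smaller than $x$.

\begin{lemma}\label{lem:cross}
Let the key $x$ be inserted at time $s$ into queue $q$. Let $u$ be the first deletion after $s$ that crosses $x$ and inspects $q$, with $u=\infty$ if there is none. Then $x$ is removed at time $u$ (never, if $u=\infty$), and the deletions that delay $x$ are exactly the crossings of $x$ in the interval $(s,u)$. In particular, $\Delta_x$ does not change if insertions of larger keys are omitted.
\end{lemma}

\begin{proof}
Consider a deletion $t$ while $x$ is present. If $t$ does not cross $x$, it removes a smaller key. If it crosses $x$ and $q\in A_t$, it removes $x$. If it crosses $x$ and $q\notin A_t$, it removes a larger key or fails.
\end{proof}

\subsubsection{Monotonicity}

A \emph{state} $\xi=(\xi_1,\dots,\xi_n)$ lists the sets of keys in the queues. In the next lemma we allow any initial state whose keys differ from those inserted later. The argument is the standard one for a second class particle in an attractive system (see Liggett \cite{Lig}). It is also familiar from the analysis of online matching by Karp, Vazirani and Vazirani \cite{KVV}.

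\begin{lemma}\label{lem:mono}
Fix the operations and their choices, and add one key to one queue of the initial state. Then the set of failed deletions gains no element and loses at most one.
\end{lemma}

\begin{proof}
Run both systems together, and suppose that the second equals the first plus one extra key $y$. An insertion preserves this relation. For a deletion there are three cases.
\begin{itemize}
\item The second system does not remove $y$. Then both systems remove the same key, or both fail, and $y$ remains the extra key.
\item The second system removes $y$, and the first removes a key $y'$. Then neither fails, and $y'$ becomes the extra key.
\item The second system removes $y$, and the first fails. Then the two systems agree from now on.
\end{itemize}
Only in the last case does one system fail without the other, and this case occurs at most once.
\end{proof}

\subsection{Main steps of the proof}\label{ch:steps}

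Fix a key $x$, and let $s$, $q$ and $u$ be as in Lemma \ref{lem:cross}. Here $s$ is deterministic, while $q$ and $u$ are random. Define the weighted delay
\[
W_x:=\sum_{t\text{ delays }x}|A_t| .
\]
For $t\geq s$, let $L_k(t)$ be the number of deletions after time $t$ that cross $x$ and inspect queue $k$. Put
\begin{equation}\label{eq:Gamma}
\Gamma_x(t):=\sum_{k=1}^n\bigl(L_q(t)-L_k(t)\bigr)
=\sum_{\substack{t'>t\\ t'\text{ crosses }x}}\bigl(n\,\ind{q\in A_{t'}}-|A_{t'}|\bigr).
\end{equation}
Thus $\Gamma_x(t)/n$ is the future excess of crossings of queue $q$ over the average queue. The first step is the balance across the level $x$.

\begin{theorem}\label{thm:balance}
For every realization of the choices,
\begin{equation}\label{eq:balance}
W_x=-\Gamma_x(s)+\ind{u<\infty}\bigl(n-|A_u|+\Gamma_x(u)\bigr).
\end{equation}
Under Assumptions 1 and 2, $\E\,\Gamma_x(s)=0$.
\end{theorem}

The second step bounds the excess that remains when $x$ is removed.

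\begin{theorem}\label{thm:compare}
Under Assumptions 1 and 2, for every deletion $t>s$,
\[
\E\bigl(\ind{u=t}\,\Gamma_x(t)\bigr)\leq\E\bigl(\ind{u=t}\,R_t\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:balance} and \ref{thm:compare} give, for every key $x$,
\[
\E W_x\leq\E\sum_{t\in\cD}\ind{t\text{ removes }x}\bigl(n-|A_t|+R_t\bigr).
\]
We sum this over $x$. Deletion $t$ delays exactly $R_t$ keys, so $\sum_xW_x=\sum_{t\in\cD}|A_t|R_t$. Each deletion in $\cD^*$ removes exactly one key, and the others remove none. Therefore
\[
\E\sum_{t\in\cD}|A_t|R_t\leq\E\sum_{t\in\cD^*}\bigl(n-|A_t|\bigr)+\E\sum_{t\in\cD}R_t .
\]
The last term is at most $T^2$, so it is finite, and subtracting it gives \eqref{eq:main}.
\end{proof}

\subsection{Counting the crossings}\label{ch:count}

\begin{proof}[Proof of Theorem \ref{thm:balance}]
Take $t=s$ in \eqref{eq:Gamma}, and split the last sum at $u$. By Lemma \ref{lem:cross}, the crossings in $(s,u)$ are the deletions that delay $x$, and none of them inspects $q$. Together they contribute $-W_x$. If $u=\infty$, there are no other terms. If $u<\infty$, then $u$ contributes $n-|A_u|$, and the later crossings contribute $\Gamma_x(u)$. This proves \eqref{eq:balance}.

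The numbers $L_1(s),\dots,L_n(s)$ are determined by the choices in the program truncated at $x$. That program does not contain the insertion of $x$. Hence $q$ is uniform and independent of these numbers, and $n\,\E L_q(s)=\sum_k\E L_k(s)$.
\end{proof}

\subsection{Comparison with the center of mass}\label{ch:compare}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Condition on $A_1,\dots,A_t$. These determine $q$, $R_t$ and whether $u=t$; assume that $u=t$. Let $\xi$ be the state, just after time $t$, of the program truncated at $x$. Since deletion $t$ removes $x$ from queue $q$, we have
\begin{equation}\label{eq:state}
\xi_q=\emptyset\qquad\text{and}\qquad\sum_{k=1}^n|\xi_k|=R_t .
\end{equation}
Let $\omega=(A_{t+1},\dots,A_T)$. For a state $\eta$, run the rest of the truncated program from $\eta$ with the choices $\omega$, and let $\ell_k(\eta,\omega)$ be the number of failed deletions that inspect $k$. Then $L_k(t)=\ell_k(\xi,\omega)$.

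Fix $k\neq q$, and let $\tau$ be the transposition of $k$ and $q$, acting on states and on choices. Let $\xi^\circ$ be $\xi$ with queue $k$ emptied. The state $\xi$ arises from $\xi^\circ$ by adding the keys of $\xi_k$ to queue $k$. Because $\xi_q=\emptyset$, the state $\tau\xi$ arises from $\xi^\circ$ by adding the same keys to queue $q$. Applying Lemma \ref{lem:mono} to one key at a time, we obtain for every $\omega$
\begin{equation}\label{eq:swap}
\ell_q(\xi,\omega)\leq\ell_q(\xi^\circ,\omega)\leq\ell_q(\tau\xi,\omega)+|\xi_k| .
\end{equation}
Relabeling the queues shows that $\ell_q(\tau\xi,\omega)=\ell_k(\xi,\tau\omega)$. By Assumptions 1 and 2, $\omega$ is independent of $A_1,\dots,A_t$ and has the same law as $\tau\omega$. Averaging \eqref{eq:swap} over $\omega$ therefore gives
\[
\E\bigl(L_q(t)-L_k(t)\bigm|A_1,\dots,A_t\bigr)\leq|\xi_k|\qquad\text{on }\{u=t\}.
\]
Summing over $k\neq q$ and using \eqref{eq:state} completes the proof.
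\end{proof}

\subsection{Proofs of the corollaries}\label{ch:cor}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
With $|A_t|=d$, Theorem \ref{thm:main} and \eqref{eq:double} give
\begin{equation}\label{eq:distinct}
\E\sum_{t\in\cD}R_t=\E\sum_x\Delta_x\leq\frac{n-d}{d-1}\,\E|\cD^*| .
\end{equation}
Part (i) follows since $|\cD^*|\leq D$. For (ii), omit the insertions of all keys larger than $x_j$. By Lemma \ref{lem:cross} the delays of $x_1,\dots,x_j$ are unchanged. Now apply \eqref{eq:distinct} to the new program, in which $|\cD^*|\leq j$.

For (iii), insert the keys $1,\dots,m$ and then perform $D$ deletions. The first deletion delays the key $i$ exactly when none of $1,\dots,i$ lies in an inspected queue. So for $D=1$ we have $\overline R=\sum_{i=1}^m(1-d/n)^i$, which tends to $(n-d)/d$.

For $d=2$ we use the following result of Walzer and Williams \cite[Section 2]{WW}. Distribute all positive integers independently and uniformly over the queues. Suppose that each deletion selects a queue by the rank of its minimum, with probability $\sigma_i$ of selecting one of the first $i$, where $\sigma_i>i/n$ for $1\leq i<n$. Then the rank error converges in distribution, as the number of deletions grows, to a random variable with mean
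\[
\sum_{i=1}^{n-1}\frac{\sigma_i(1-\sigma_i)}{\sigma_i-i/n}.
\]
For two distinct samples $\sigma_i=i(2n-i-1)/(n(n-1))$, and this mean is
\[
\sum_{i=1}^{n-1}\frac{(2n-i-1)(n-i-1)}{n(n-1)}=\left(\frac56-\frac1{2n}\right)(n-2).
\]
By Lemma \ref{lem:cross}, as $m\to\infty$ the rank error of each of our $D$ deletions increases to its value in the infinite system. We let $m\to\infty$ using monotone convergence, and then $D\to\infty$ using Fatou's lemma. This gives the lower bound, and the upper bound is (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
The first inequality is immediate from \eqref{eq:main}. For the second, let $x$ be a key that is present just before deletion $t$, and let $z=z(t,x)$ be the number of queues that hold no key $\leq x$ at that moment. Deletion $t$ delays $x$ exactly when all inspected queues are among these $z$. Given the past, this happens with $|A_t|=2$ with probability $z(z-1)/n^2$, and with $|A_t|=1$ with probability $z/n^2$.

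Write $\sum_{t,x}$ for the sum over all such pairs. Then $\E\sum_{t,x}1=DS$, and the first inequality says that $\E\sum_{t,x}z(z-1)\leq Dn^3$. Since $z\leq1+\sqrt{z(z-1)}$, the Cauchy--Schwarz inequality gives
\[
\E\sum_{t\in\cD}R_t\,\ind{|A_t|=1}=\frac1{n^2}\,\E\sum_{t,x}z\leq\frac{DS+\sqrt{DS\cdot Dn^3}}{n^2}=D\left(\frac S{n^2}+\sqrt{\frac Sn}\right).
\]
Adding the two kinds of deletions proves the claim.
\end{proof}

\section{Sticky choices}\label{sec:sticky}

In this section we prove Theorem \ref{thm:sticky}. The identity \eqref{eq:balance} is deterministic, so it still holds. Independence was used twice, once at the insertion of $x$ and once at its removal. At both places we now pay for the dependent operations with the following lemma.

\begin{lemma}\label{lem:ops}
Fix an initial state, the operations and their choices.
\begin{enumerate}
\item[(i)] If one insertion is omitted, the set of failed deletions loses no element and gains at most one. If one deletion is omitted, the set gains no element and loses at most one.
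\item[(ii)] If the choice of one operation is changed, the number of failed deletions that inspect a given queue decreases by at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement about insertions is Lemma \ref{lem:mono}, applied from the time of the insertion. If an omitted deletion was a failed one, then the set loses only this deletion. Otherwise omitting it leaves one extra key, and Lemma \ref{lem:mono} applies again. For (ii), first omit the operation and then restore it with its new choice. By (i), one of these two steps loses no failed deletion, and the other loses at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sticky}]
Fix a key $x$, and keep the notation of Section \ref{ch:steps}.

We first estimate $\E\,\Gamma_x(s)$. From the program truncated at $x$, omit all operations in the session of $s$. There are at most $b-1$ of them, since the insertion of $x$ is already absent. Let $\Gamma'$ be the last sum in \eqref{eq:Gamma} for $t=s$, taken over the failed deletions of this reduced program. The queue $q$ is uniform and independent of the choices in the reduced program, so $\E\,\Gamma'=0$. By Lemma \ref{lem:ops}(i), each omission adds or removes at most one term of the sum, and each term has absolute value at most $n$. Hence
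\begin{equation}\label{eq:start}
-\E\,\Gamma_x(s)\leq(b-1)n .
\end{equation}

Next fix a deletion $t>s$. Call an operation \emph{pending} if it comes after $t$ and belongs to a session that is open at $t$. There are at most $p(b-1)$ pending operations. Let $N_k$ be the number of those whose choice contains $k$, so that $\sum_kN_k\leq dp(b-1)$. Let $\mathcal G_t$ be the $\sigma$-field generated by $A_1,\dots,A_t$ and the choices of the pending operations. We condition on $\mathcal G_t$ and assume that $u=t$, so that \eqref{eq:state} holds.

Split the choices after time $t$ into the pending ones $a$ and the remaining ones $\omega$. The latter make up whole sessions, so $\omega$ is independent of $\mathcal G_t$ and its law is invariant under permutations. For $k\neq q$, let $\tau$ again be the transposition of $k$ and $q$. The lists $a$ and $\tau a$ differ in at most $N_q+N_k$ places. By \eqref{eq:swap} and Lemma \ref{lem:ops}(ii),
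\[
\ell_q(\xi,a,\omega)\leq\ell_q(\tau\xi,a,\omega)+|\xi_k|\leq\ell_q(\tau\xi,\tau a,\omega)+|\xi_k|+N_q+N_k .
\]
Moreover $\ell_q(\tau\xi,\tau a,\omega)=\ell_k(\xi,a,\tau\omega)$. Averaging over $\omega$ and summing over $k\neq q$, we obtain
\begin{equation}\label{eq:end}
\E\bigl(\Gamma_x(t)\bigm|\mathcal G_t\bigr)\leq R_t+nN_q+dp(b-1)\qquad\text{on }\{u=t\}.
\end{equation}
On this event $q\in A_t$, and therefore
\[
N_q\leq M_t:=b-1+\sum_{t'}|A_t\cap A_{t'}|,
\]
where $t'$ runs over the pending operations outside the session of $t$. The variable $M_t$ does not depend on $x$. For each such $t'$ the sets $A_t$ and $A_{t'}$ are independent, and each contains a given queue with probability at most $d/n$. Thus
\begin{equation}\label{eq:M}
\E M_t\leq(b-1)\left(1+\frac{pd^2}n\right).
\end{equation}

Finally, take expectations in \eqref{eq:balance} and sum over the $T-D$ keys. Each deletion removes at most one key, so \eqref{eq:start}, \eqref{eq:end} and \eqref{eq:M} give
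\[
d\,\E\sum_{t\in\cD}R_t\leq(b-1)n(T-D)+(n-d)D+\E\sum_{t\in\cD}R_t+(b-1)\left(n+pd^2+pd\right)D .
\]
Subtracting $\E\sum_{t\in\cD}R_t$ from both sides proves the theorem.
\end{proof}

\end{document}
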